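\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mdr}{\textsf{mDaR}}

\title{Minimum Makespan Dial-a-Ride: Nearly Tight Hardness,\\ and a Constant Factor on Minor-Free Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of preemptive multi-vehicle Dial-a-Ride has an $n$-vertex metric, objects with sources and destinations, and capacitated vehicles stationed at depots. Objects may be set down and may change vehicles on the way. The goal is to deliver all objects and bring all vehicles home as early as possible.

Our main result is that this problem is hard to approximate within $\Omega(\log n/\log\log n)$, even without capacities, unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(n^{O(\log\log n)})$. The same bound holds for one capacitated vehicle, for which $\Omega(\log^{1/4-\epsilon}n)$ was known. Thus the logarithmic guarantees of G{\o}rtz, Nagarajan and Ravi and of Charikar and Raghavachari are optimal up to a factor $O(\log\log n)$.

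In contrast, we give an $O(1)$-approximation for the capacitated multi-vehicle problem on minor-free metrics, improving on $O(\log^2 n)$, and on doubling metrics. It rests on a general theorem showing that every tree cover can be made light.
\end{abstract}

\section{Introduction}

In \emph{multi-vehicle Dial-a-Ride}, $q$ vehicles of capacity $k$, based at $t$ distinct depots of an $n$-vertex metric, must carry $m$ objects from their sources to their destinations. We consider the preemptive version with the makespan objective, denoted \mdr.

G{\o}rtz, Nagarajan and Ravi~\cite{gnr} gave an $O(\log t)$-approximation for uncapacitated \mdr\ and an $O(\log^3n)$-approximation with capacities. On metrics that exclude a fixed minor, they obtained $O(1)$ and $O(\log^2n)$ respectively. They also showed that their lower bounds for the uncapacitated problem can fall short of the optimum by a factor $\Omega(\log t/\log\log t)$. This leaves open whether a better lower bound could lead to a much better algorithm.

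The corresponding question for one capacitated vehicle is older. There the algorithm of Charikar and Raghavachari~\cite{cr}, with the tree embedding of~\cite{frt}, has ratio $O(\log n)$, and G{\o}rtz~\cite{g} proved $\Omega(\log^{1/4-\epsilon}n)$ hardness.

We show that neither logarithmic guarantee can be improved substantially. We also show that on minor-free metrics no logarithmic loss is needed, even with capacities.

\subsection{Results, Techniques and Paper Outline}

\paragraph{General metrics.} Section~\ref{sec:hard} proves the next two theorems. In both, $c>0$ is an absolute constant, and we assume $\mathrm{NP}\not\subseteq\mathrm{BPTIME}(n^{O(\log\log n)})$.

\begin{thm}\label{th:uncap}
Uncapacitated \mdr\ has no polynomial-time $(c\log n/\log\log n)$-approximation algorithm.
\end{thm}

\begin{thm}\label{th:single}
Single-vehicle preemptive Dial-a-Ride has no polynomial-time $(c\log n/\log\log n)$-approximation algorithm.
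\end{thm}

We know of no earlier super-constant hardness for the uncapacitated problem. The difficulty is that a reduction has two conflicting needs. Large girth is what stops objects from taking detours to share edges. But to encode choices, each object needs many alternative routes, and these form short cycles.

We glue high-girth graphs together along isomorphic subgraphs, so that each object has one four-edge route for every label of a Label Cover instance. For almost every object, any short path is a sum modulo 2 of few routes. A counting argument then shows that rarely used labels save no edges. The frequently used labels decode to a solution of the Label Cover instance.

\paragraph{Metrics excluding a fixed minor.} Section~\ref{sec:alg} proves the following.

\begin{thm}\label{th:alg}
Capacitated \mdr\ has an $O(1)$-approximation algorithm on metrics induced by graphs that exclude a fixed minor, and on metrics of bounded doubling dimension. Each object is handled by at most two vehicles.
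\end{thm}

Unlike in~\cite{gnr}, an object may be set down many times. The algorithm routes along a few trees that together approximate all distances. These trees must be light, and the next theorem arranges this in every metric.

\begin{thm}\label{th:light}
Let $0<\epsilon\le1/2$. Given a tree cover of a metric $(X,d)$ with $\tau$ trees and stretch $\alpha$, one can compute in polynomial time a tree cover with $O(\tau\log(\alpha/\epsilon))$ trees and stretch $(1+\epsilon)\alpha$, in which every tree has weight $O(\alpha/\epsilon^2)\cdot\mathrm{MST}(X)$.
\end{thm}

Together with~\cite{cclmst}, this gives minor-free metrics $(1+\epsilon)$-stretch tree covers of constant size and constant lightness.

\subsection{Related Work}

The hardness in~\cite{g} builds on Andrews' reduction for buy-at-bulk network design~\cite{and}. We take from it the idea of canonical paths, one per label, protected by girth. Dinitz, Kortsarz and Raz~\cite{dkr} used Label Cover instances of large girth for spanner problems. Obtaining girth from free groups of matrices goes back to Margulis~\cite{mar}. The count in Subsection~\ref{sub:rare} is in the spirit of the perimeter method of McCammond and Wise~\cite{mw}.

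Light tree covers of doubling metrics were obtained by Chang et al.~\cite{cclst} through spanning tree covers; see~\cite{es} for recent work on the latter. Theorem~\ref{th:light} applies to all metrics, but it uses Steiner nodes and its trees need not be subgraphs. Paying for each scale by a drop in a potential is familiar from light spanners~\cite{ls}.

For non-preemptive Dial-a-Ride, see~\cite{cr,ghnr} and the recent algorithms and hardness results of Zhao and Xiao~\cite{zx}.

\subsection{Problem Definition and Preliminaries}

An instance of \mdr\ consists of a metric $(V,d)$, pairs $(s_i,t_i)$ for $i\in[m]$, a depot for each of $q$ vehicles, and a capacity $k$. Vehicles move at unit speed, may wait, and start and end at their own depots. Objects may be left at any vertex. The makespan is the time at which the last vehicle returns. The instance is \emph{uncapacitated} if $k\ge m$. Logarithms are to base 2.

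A \emph{tree cover} of $(X,d)$ with stretch $\alpha$ is a family of edge-weighted trees, each containing $X$. Every tree $T$ satisfies $d_T\ge d$ on $X$, and every pair has $d_T(x,y)\le\alpha\, d(x,y)$ in some tree. We use the following known facts.

\begin{description}
\item[(F1)] (Matrix Hoeffding~\cite{tropp}.) If $Z_1,\dots,Z_j$ are independent, mean-zero $\nu\times\nu$ matrices of operator norm at most 1, then $\Pr[\|\sum_i Z_i\|\ge x]\le2\nu e^{-x^2/(8j)}$.
\item[(F2)] (\cite{bfn,cclmst}.) The metrics of Theorem~\ref{th:alg} have polynomial-time computable tree covers of constant size and constant stretch.
\item[(F3)] (\cite{gupta}.) Given a tree $T$ and a subset $X$ of its nodes, one can compute in polynomial time a tree $T'$ with node set $X$ such that $d_T\le d_{T'}\le8d_T$ on $X$.
\item[(F4)] (\cite{kpr,agmw}.) For the metrics of Theorem~\ref{th:alg} and any $\gamma>0$, one can compute in polynomial time clusters of diameter $O(\gamma)$ such that every ball of radius $\gamma$ lies in a cluster and every vertex lies in $O(1)$ clusters. In a doubling metric, take the balls of radius $2\gamma$ around a $\gamma$-net.
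\end{description}

\section{Hardness of Multi-Vehicle Dial-a-Ride}\label{sec:hard}

\subsection{Reduction from a Gap Problem}

Both hardness results follow from the next statement.

\begin{thm}\label{th:gap}
Let $\phi$ be a 3SAT formula of sufficiently large size $n_0$, and let $g=\lceil\log n_0\rceil$. In randomized time $2^{O(g\log g)}$ one can produce integers $N\ge g$ and $p$, an unweighted graph $G$, a set of $m\le pN$ objects, and depots for $4N$ vehicles, with the following properties.
\begin{enumerate}
\item If $\phi$ is satisfiable, the objects have four-edge paths whose union $H^*$ has at most $N/g$ components. Each edge has the same position and direction on all paths that use it. The edges of $H^*$ can be assigned to distinct vehicles so that both ends of each edge are within distance 3 of its vehicle's depot.
\item If $\phi$ is unsatisfiable, then with probability at least $2/3$ we have $m\ge pN/80$, and every subgraph containing paths of length at most $g$ for at least half of the objects has more than $4gN$ edges.
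\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems~\ref{th:uncap} and~\ref{th:single}]
Use the metric $\min\{d_G,2g\}$. It has $n\le 2^{O(g\log g)}$ vertices, so $g=\Omega(\log n/\log\log n)$. Given a schedule, expand every move of length at most $g$ into a shortest path of $G$, and let $H$ be the union of these paths.

First take the $4N$ uncapacitated vehicles. If $\phi$ is satisfiable, each vehicle reaches the tail of its edge by time 3. The edges in position $i$ are crossed during $[2+i,3+i]$, and all vehicles are home by time 10. In case 2, a schedule of makespan at most $g$ would give $|H|\le4gN$ with every object travelling at most $g$, which is impossible.

Now take one vehicle of capacity $p$. If $\phi$ is satisfiable, it makes four passes over $H^*$, paying at most $2g$ for each jump between components. In pass $i$ it ferries the objects across the edges in position $i$. The total length is $O(|H^*|+N+m/p)=O(N)$. In case 2, consider a tour of length at most $gN/160$. The objects travel at most $pgN/160\le gm/2$ in total, so at least half of them travel at most $g$. Since $|H|\le gN$, this is again impossible.
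\end{proof}

The rest of this section proves Theorem~\ref{th:gap}. Let $p$ be a power of two in $[10^6g,2\cdot10^6g]$, and put
\[
\beta=p^{-c_1},\qquad \rho=\beta^2/p^5,\qquad r=c_2\log p,\qquad Q=p^{c_3},\qquad M=120^{c_4g\log p}.
\]
Here $c_1,\dots,c_4$ are integer constants, each sufficiently large in terms of the earlier ones.

\subsection{Three Building Blocks}

\paragraph{Label Cover.} Consider binary constraint systems on 15-regular bipartite graphs, with values in $\F_2^3$. It is NP-hard to distinguish satisfiable systems from those in which every assignment violates a constant fraction of the constraints. To see this, take the clause--variable system of 3SAT-5~\cite{feige}, with three copies of each clause and five copies of each variable.

Let $U$ be the set of $r$-tuples of constraints and $U'$ the set of $r$-tuples of vertices of this system. Join $u\in U$ to $v\in U'$ if each $v_i$ is an end of $u_i$. The degrees are $2^r$ in $U$ and $15^r$ in $U'$.

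A \emph{label} $\sigma\in\Sigma=(\F_2^3\times\F_2^3)^r$ lists values for the left and right ends of $r$ constraints. It is \emph{valid} for $u$ if it satisfies the constraints of $u$. Since the system is bipartite, $v$ determines one of the two slots in each coordinate. Let $\Sigma_v$ be the subgroup of labels that vanish in those slots. Its size is $\kappa=8^r$.

A labeling gives each $u$ a valid label and each $v$ a coset of $\Sigma_v$. It satisfies the edge $uv$ if the label lies in the coset. If $\phi$ is satisfiable, some labeling satisfies all edges. Otherwise, by parallel repetition~\cite{raz}, no labeling satisfies more than a $2^{-\eta r}$ fraction, for an absolute constant $\eta>0$.

\paragraph{A sparse system of lines.} A \emph{line} in $\F_Q$ is a set $a+\lambda\F_p$ with $\lambda\neq0$. Its \emph{direction} is $\lambda\F_p$, and it is \emph{vertical} if the direction is $\F_p$. A non-vertical line $\ell$ projects bijectively to a line $\bar\ell$ in the vector space $\F_Q/\F_p$.

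\begin{lem}\label{lem:lines}
One can sample families $\LL_1,\dots,\LL_p$ of non-vertical lines, whose disjoint union $\LL$ has at most $Q/64$ lines, such that with probability at least $3/4$:
\begin{enumerate}
\item $|\LL|\ge Q/80$. At least $9/10$ of the incidences $(\ell,a)$ with $a\in\ell\in\LL$ are \emph{solitary}, meaning that $a$ is on no other line in the family of $\ell$.
\item The projected lines are distinct, and each meets at most $p^4$ others. Every cycle in their point--line incidence graph contains at least six lines.
\item Any $s\le\beta Q$ projected lines cover at least $(p-1-\delta)s$ points, where $\delta=1/200$.
\end{enumerate}
\end{lem}

\begin{proof}
Give each family $Q/(64p)$ independent uniform non-vertical lines. Put $\theta=p^3/Q$. A projected line meets a given line with probability at most $\theta$. It contains two given points with probability at most $\theta^2/p^2$.

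The expected number of cycles with $j$ lines is therefore at most $(Q\theta)^j=p^{3j}$, where $j=2$ counts coincidences. Delete all lines on such cycles with $j\le5$, and all lines whose projections meet more than $p^4$ others. This gives property 2 and deletes an expected $o(1)$ fraction of the lines. An incidence is non-solitary with probability at most $1/64$. By Markov's inequality, with probability at least $4/5$, at most a tenth of the original incidences are deleted or non-solitary. This gives property 1.

For a set $S$ of distinct projected lines, put $\mathrm{ex}(S)=(p-1)|S|-|\bigcup S|$. Let $S$ be inclusion-minimal with $\mathrm{ex}(S)>\delta|S|$, and let $s=|S|$. Then $S$ is connected.

List the lines of $S$, starting anywhere. Keep a first-in-first-out queue of the unlisted lines that have two points covered by listed lines. If the queue is nonempty, list its head and call it \emph{closing}. Its parent is the line that put it in the queue. Otherwise, take as parent the earliest listed line that meets an unlisted line, and list such a line.

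Let $Z$ be the set of closing lines, and let $k_\ell$ be the number of points of $\ell$ covered before $\ell$ is listed. Then $\mathrm{ex}(S)=\sum_{\ell\in Z}(k_\ell-1)-1$. Only closing lines are listed while $\ell$ is in the queue, so $k_\ell-2$ of its points lie on earlier closing lines. This has two consequences. First, $|Z|\le1$ would give $\mathrm{ex}(S)\le0$. Second, by minimality,
\[
\delta|Z|\ \ge\ \mathrm{ex}(Z)\ \ge\ \sum_{\ell\in Z}(k_\ell-2)-|Z|\ >\ \delta s-2|Z|.
\]
Hence $|Z|\ge\max\{2,\delta s/3\}$.

The positions of the parents are nondecreasing among closing lines, and also among the other lines. So there are at most $32^s$ patterns of closing positions and parents. Given the earlier lines, a non-closing line fits its pattern with probability at most $\theta$, and a closing line with probability at most $s\theta^2$. For $s\le\beta Q$, the probability that such a set $S$ exists is thus at most
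\[
Q\,(32p^3)^s\,(s\theta)^{\max\{2,\,\delta s/3\}}.
\]
For $s\le12/\delta$ this is $p^{O(1)}/Q=o(1)$. For larger $s$ the exponent is at least $2+\delta s/6$ and $s\theta\le\beta p^3$, so the bound is at most $s^22^{-s}p^6/Q$ when $c_1$ is large. The sum over $s$ is $o(1)$.
\end{proof}

\paragraph{Fibers.} Identify $\Sigma$ with the additive group of the field of order $64^r$, which contains $\F_p$. Let $A$ be the algebra of $2\times2$ matrices over this field. Its dimension over $\F_p$ is constant. Put
\[
N_\sigma=\begin{pmatrix}\sigma\\1\end{pmatrix}\begin{pmatrix}1&\sigma\end{pmatrix}\in A .
\]
Since the characteristic is 2, we have $N_\sigma^2=0$, while $N_{\sigma_1}\cdots N_{\sigma_j}\ne0$ whenever consecutive labels differ. Conjugation by $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ maps $N_\sigma$ to $N_{\sigma+s}$.

Let $\mathcal X$ be the group of pairs $(a,\,1+A_1z+\dots+A_gz^g)$ with $a\in\F_Q$ and $A_i\in A\otimes_{\F_p}\F_Q$. First coordinates are added, and second coordinates are multiplied modulo $z^{g+1}$. Thus $|\mathcal X|=2^{O(g\log g)}$. Define homomorphisms $e_\sigma:\F_Q\to\mathcal X$ and subgroups $Y_\lambda$ by
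\[
e_\sigma(a)=(a,\,1+aN_\sigma z),\qquad
Y_\lambda=\Big\{\Big(a,\,1+\sum_{i=1}^g A_i\lambda^iz^i\Big):a\in\lambda\F_p,\ A_i\in A\Big\}.
\]

A \emph{fiber} is a copy of the following bipartite graph. Its \emph{points} are the elements of $\mathcal X$, and the \emph{type} of a point is its first coordinate. Its \emph{hubs} with label $\sigma$ are the left cosets of $e_\sigma(\F_Q)$. A \emph{spoke} joins each hub to each of its points.

A \emph{patch} consists of a left coset of some $Y_\lambda$, the hubs meeting that coset, and the spokes between them. The types of its points form a line $\ell$, and we say that the patch is \emph{over} $\ell$. Each hub has exactly one point of each type. It lies in exactly one patch over each line $\ell$, and that patch contains precisely those of its points whose types are in $\ell$.

\begin{lem}\label{lem:fiber}
A fiber has the following properties.
\begin{enumerate}
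\item It has no cycle of length at most $g+2$.
\item A non-backtracking walk of length at most $g+2$ whose ends are in a patch lies in that patch.
\item Given two patches, a point in each, and $s\in\Sigma$, there is an isomorphism of the patches that matches the two points and adds $s$ to every label.
\end{enumerate}
\end{lem}

\begin{proof}
A non-backtracking walk between points spells a \emph{reduced word} $e_{\sigma_1}(a_1)\cdots e_{\sigma_j}(a_j)$, in which all $a_i\neq0$ and consecutive labels differ. The polynomial $\prod_i(1+a_iN_{\sigma_i}z)$ has a nonzero coefficient at $z^j$. This proves the first claim. It also shows that distinct reduced words give distinct untruncated polynomials, since their quotient reduces to a nonempty word.

For the second claim, extend the walk inside the patch, without backtracking, so that both ends are points. Its word lies in $Y_\lambda$ and has at most $g$ letters. Hence $\prod_i(1+(a_i/\lambda)N_{\sigma_i}z)$ has all its coefficients in $A$. It is therefore fixed by the automorphism that fixes $A$ and acts as $a\mapsto a^p$ on $\F_Q$. Uniqueness of reduced words gives $a_i\in\lambda\F_p$ for all $i$, so the walk stays in the patch.

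For the third claim, scaling both $a$ and $z$ by $\lambda'/\lambda$ maps $Y_\lambda$ to $Y_{\lambda'}$ and preserves labels. Compose this with the conjugation above and with left translations.
\end{proof}

\subsection{The Construction}

To \emph{glue} two patches with shift $s$, apply Lemma~\ref{lem:fiber}(3) to a fixed point of the first and a uniformly random point of the second. Connect corresponding hubs by edges called \emph{bridges}, and corresponding points by edges called \emph{rungs}. A spoke, its image, and the bridge and rung between them form a \emph{square}. To \emph{join} two equally large sets of patches, glue them in pairs along a uniformly random bijection. All random choices are independent.

An \emph{arc} is a triple $(u,v,s)$, where $uv$ is a Label Cover edge and $s\in\Sigma_v$. There are $16^r$ arcs at each $u$ and $120^r$ at each $v$. Build a graph $\hat G$ as follows.

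\begin{enumerate}
\item Each $u\in U$ gets $M$ \emph{source fibers} and, for each $i\in[p]$, $M$ \emph{relay fibers} of family $i$. For each $\ell\in\LL_i$, join with shift 0 the patches over $\ell$ in the source fibers of $u$ to the patches over $\ell$ in its relay fibers of family $i$. Call these bridges \emph{inner}.
\item Assign to each relay fiber of $u$ an arc at $u$, using all arcs equally often.
\item Each $v\in U'$ gets $(15/16)^rM$ \emph{sink fibers}. Fix $p\kappa$ directions in $\F_Q$. In each sink fiber of $v$, assign an arc at $v$ to each of these directions, so that in a uniformly random sink fiber of $v$ the assigned arcs are uniform and pairwise independent.
\item For each arc $(u,v,s)$, take the vertical patches of the relay fibers assigned this arc. Join them with shift $s$ to the patches of sink fibers whose direction, in their fiber, is assigned this arc.
\end{enumerate}

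For step 3, number the arcs modulo $120^r$ and the directions by 0/1 vectors $w$ of length $\log(p\kappa)$. Give direction $w$ the arc $b_0+\langle b,w\rangle$, and use every seed $(b_0,b)$ in equally many fibers. The choice of $M$ provides the needed divisibility. In step 4, both sides consist of $pM/16^r$ complete classes of parallel patches, so their sizes agree. The graph has size $2^{O(g\log g)}$ and maximum degree $g^{O(1)}$.

Let $N$ be the number of source points. There are $pN$ relay points and $N/\kappa$ sink points. Every relay point has exactly one rung to a sink point.

For each rung from a source point $x$ to a relay point $y$, create an object from $x$ to the sink neighbor of $y$. This gives $m=pN|\LL|/Q$ objects. For each label $\sigma$, the object has a four-edge \emph{route}. The route leaves $x$ through its hub of label $\sigma$, crosses the bridges parallel to the object's two rungs, and takes a spoke to the destination. Its last hub has label $\sigma+s$, where $s$ is the shift of the second gluing.

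Obtain $G$ from $\hat G$ by deleting all rungs, all relay points, and all source and relay hubs whose labels are invalid for their $u$. Place three vehicles at each source point and $\kappa$ at each sink point, for a total of $4N$.

\paragraph{The satisfiable case.} Fix a labeling that satisfies all edges. Every object starting in a fiber of $u$ takes the route with the label of $u$. These routes use at most $N/Q\le N/g$ source hubs, which bounds the number of components. Their last spokes have labels in the coset of $v$, so the $\kappa$ vehicles at each sink point suffice for them.

Charge to each chosen source hub its $Q$ spokes and its at most $Q$ inner bridges. For each nonempty family $\LL_i$, follow the bridge of the first line of $\LL_i$ to a relay hub, and also charge to the source hub the $Q/p$ bridges from that relay hub to sink fibers. Every remaining edge of $H^*$ is now charged. Each source hub receives at most $3Q$ edges, and these are assigned to the $3Q$ vehicles at its points. This proves part 1 of Theorem~\ref{th:gap}.

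\subsection{Short Paths Are Sums of Few Routes}

From now on, assume that $\LL$ satisfies Lemma~\ref{lem:lines}. Then $m\ge pN/80$. Regard each gluing as an edge between two fibers. An object is \emph{good} if the gluings that contain a vertex within $\hat G$-distance $g$ of its source form a tree.

To bound the probability that an object is not good, reveal these gluings in breadth-first order. There are $g^{O(g)}$ of them. Any one fiber holds at most a $g^{O(1)}/M$ fraction of either side of a join. So the probability of ever reaching a fiber that was already visited is $g^{O(g)}/M=o(1)$. Hence, with probability $1-o(1)$, at least $99\%$ of the objects are good.

Fix any subgraph $H\subseteq G$. Call an object \emph{served} if it is good and has a path of length at most $g$ in $H$.

\begin{lem}\label{lem:fill}
Each served object $o$ has a set $W_o$ of at most $g^2$ routes such that:
\begin{enumerate}
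\item $W_o$ contains a route of $o$;
\item every edge that lies on an odd number of routes of $W_o$ belongs to $H$;\item the inner bridges of these routes form a forest.
\end{enumerate}
\end{lem}

\begin{proof}
The path and the two rungs of $o$ form a closed walk $C$ of length at most $g+2$, based at the source of $o$. Root the tree of gluings at the fiber of this source.

While the walk leaves the root fiber, take a maximal subwalk in a deepest visited fiber. It enters and exits through the gluing to the parent, so both its ends are in that gluing's patch. Cancel backtracks. By Lemma~\ref{lem:fiber}(2), the remaining subwalk lies in the patch. Replace it, together with the entering and exiting edges, by its image in the parent fiber. This shortens the walk by at least 2 and changes it, modulo 2, by at most $g$ squares. The walk remains within distance $g$ of the source.

Eventually the walk lies in the root fiber, where it is zero modulo 2 by Lemma~\ref{lem:fiber}(1). So $C$ is the sum modulo 2 of a set of at most $g^2$ squares. Squares between source and relay fibers correspond bijectively to routes. Let $W_o$ consist of the routes corresponding to such squares in the set.

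The first rung of $o$ occurs once in $C$, which gives property 1. Property 2 is immediate for source spokes and inner bridges. Each relay spoke is absent from $C$ and lies in exactly one square towards a sink fiber. That square is therefore in the set exactly when an odd number of the squares of $W_o$ contain the spoke. This gives property 2 for the last two edges of the routes.

Finally, a cycle of bridges would give a closed walk in the tree of gluings, so it would use the same gluing twice in succession. But a hub has at most one bridge in each gluing. This proves property 3.
\end{proof}

Let $R$ be the union of the sets $W_o$. The \emph{sheet} $(u,\sigma)$ consists of the hubs with label $\sigma$ in the source and relay fibers of $u$. The first two hubs of a route lie in one sheet. Let $R_{u,\sigma}$ be the routes of $R$ through the sheet, and let $H_{u,\sigma}$ be the edges of $H$ incident to it. The sets $H_{u,\sigma}$ are disjoint.

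A route through a hub $h$ of the sheet uses an inner bridge and one other edge at $h$, which we call its \emph{outer edge} at $h$. The \emph{link} of $h$ is the bipartite graph whose nodes are the inner bridges and outer edges at $h$, with one edge for each route through $h$.

For a source hub, the link is the point--line incidence graph of $\LL$. For a relay hub of family $i$, it is the incidence graph of the projection of $\LL_i$. Projection preserves non-backtracking walks and does not enlarge unions. So Lemma~\ref{lem:lines} gives the following for both kinds of link.

\begin{description}
\item[(L1)] The link is simple, and each of its cycles contains at least six inner bridges.
\item[(L2)] Any $e\le\beta Q$ edges of the link touch at least $(1-\delta)e$ nodes.
\end{description}

To verify (L2), suppose that the edges touch a set $S$ of lines and $j$ outer nodes. Then $e-j\le p|S|-|\bigcup_{\ell\in S}\bar\ell\,|\le(1+\delta)|S|$, and $|S|\le e$.

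If $\sigma$ is invalid for $u$, then $R_{u,\sigma}$ is empty. Otherwise some forest from Lemma~\ref{lem:fill} has a leaf in the sheet. At that leaf, the routes of $W_o$ have distinct outer edges. These edges must belong to $H$, although the hub was deleted from $G$.

\subsection{Rare Labels Save No Edges}\label{sub:rare}

Call $\sigma$ \emph{popular} for $u$ if $|R_{u,\sigma}|>\rho N/|U|$, and \emph{rare} otherwise.

\begin{lem}\label{lem:rare}
With probability $1-o(1)$ over the construction, the following holds for all $H$ and all choices of the sets $W_o$. If $\sigma$ is rare for $u$, then $|R_{u,\sigma}|\le400|H_{u,\sigma}|$.
\end{lem}

\begin{proof}
Write $R'=R_{u,\sigma}$ and $H'=H_{u,\sigma}$. A hub of the sheet is \emph{heavy} if more than $\beta Q$ routes of $R'$ pass through it, and \emph{light} otherwise. A route is \emph{mixed} if exactly one of its first two hubs is heavy. Let $E\subseteq R'$ consist of two kinds of route:
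\begin{itemize}
\item routes whose first two hubs are both heavy;
\item mixed routes that share their outer edge at the light hub with another mixed route of $R'$.
\end{itemize}

\paragraph{Bounding $E$.} The sheet has $\nu=N/(Q|U|)$ source hubs, and $\nu$ relay hubs in each family. Index each of these sets by $[\nu]$. The inner bridges of a line $\ell\in\LL$ define a permutation matrix $P_\ell$, with rows indexed by source hubs. These matrices are independent, and each has mean $J$, the matrix with all entries $1/\nu$.

By Lemma~\ref{lem:lines}(2), the pairs of lines whose projections meet can be partitioned into at most $2p^4$ matchings. Consider the sum $\sum_\ell P_\ell$ and, for each matching, the sums $\sum P_\ell^{\top}P_{\ell'}$ and $\sum P_\ell P_{\ell'}^{\top}$ over its pairs. Each sum has at most $Q$ independent terms, all of them permutation matrices with mean $J$. By (F1) and a union bound, with probability $1-o(1)$ every such sum in every sheet is within $p^2\sqrt Q$ of its mean in operator norm. This event does not depend on $H$.

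Let $I\subseteq[\nu]$ be the set of indices of heavy hubs. Then $|I|\le2|R'|/(\beta Q)\le2\rho\nu/\beta$. On the indicator vector of $I$, the quadratic form of each sum is at most $Q|I|\,(|I|/\nu+p^2/\sqrt Q)$. The first sum bounds the number of bridges between heavy hubs, each of which carries $p$ routes. The other sums bound the number of pairs of mixed routes that share an outer edge at a light hub. Therefore
\[
|E|\le(p+8p^4)\cdot\frac{2|R'|}{\beta}\Big(\frac{2\rho}{\beta}+\frac{p^2}{\sqrt Q}\Big)\le\frac{|R'|}{1000}.
\]

\paragraph{Adding the other routes.} Work in the disjoint union of the links of light hubs. Initially, call a node \emph{old} if it is an edge of $H'$ or of a route in $E$. There are at most $2|H'|+4|E|$ such nodes.

Process the served objects in any order. For an object $o$, let $W$ be the set of routes in $W_o\cap(R'\setminus E)$ that have not been added yet. Add them, and afterwards call all their nodes old. The \emph{gain} $\gamma$ of this step is the number of link edges added minus the number of new nodes. We claim that
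\begin{equation}\label{eq:gain}
|W|\le48\gamma .
\end{equation}

All degrees below refer to $W$. By Lemma~\ref{lem:fill}(2), every new node has degree at least 2. Call a node \emph{plain} if it is new and has degree exactly 2. We have
\[
\gamma=\sum_{\text{old nodes}}\frac{\deg}{2}+\sum_{\text{new nodes}}\Big(\frac{\deg}{2}-1\Big).
\]
So $W$ touches at most $2\gamma$ non-plain nodes, and their degrees sum to at most $6\gamma$.

Let $F$ be the graph on the light hubs touched by $W$ whose edges are the inner bridges of $W$ between them. It is a forest by Lemma~\ref{lem:fill}(3). Suppose that all touched nodes at some hub of $F$ are plain. Then $W$ contains a cycle in its link, and by (L1) the cycle has at least six inner bridges. No two consecutive ones lead to heavy hubs, since $W$ avoids $E$. So this hub has degree at least 3 in $F$.

Consequently, at most $2\gamma$ vertices of $F$ have degree below 3. A forest has no more vertices of degree at least 3 than leaves, so $F$ has at most $4\gamma$ edges.

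An edge of $F$ that is a plain node carries two routes. Hence at most $8\gamma+6\gamma=14\gamma$ routes of $W$ have two light hubs. The outer edge of a mixed route at its light hub is either non-plain, or shared with exactly one other route, which has two light hubs. Hence there are at most $6\gamma+28\gamma$ mixed routes. This proves~\eqref{eq:gain}.

\paragraph{Summing the gains.} Altogether we add at most $2|R'\setminus E|$ link edges, and at most $\beta Q$ at any light hub. By (L2), the total gain is at most $2\delta|R'\setminus E|+2|H'|+4|E|$. Together with~\eqref{eq:gain} and $\delta=1/200$, this gives $|R'\setminus E|\le200|H'|+400|E|$. The bound on $|E|$ completes the proof.
\end{proof}

\subsection{Decoding the Popular Labels}

Suppose that $\phi$ is unsatisfiable. Let $\Lambda(u)$ be the set of labels popular for $u$. All of them are valid. Since $|R|\le g^2m\le p^3N$, the average size of $\Lambda(u)$ is at most $p^3/\rho$.

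An \emph{entrance} is a sink point together with one of the $p\kappa$ fixed directions. There are $pN$ entrances, one for each rung at a sink point. An entrance with arc $(u,v,s)$ is \emph{ambiguous} if another entrance at the same point has an arc $(u',v,s')$ such that $\Lambda(u)+s$ meets $\Lambda(u')+s'$.

\begin{lem}\label{lem:amb}
At most $pN/1000$ entrances are ambiguous.
\end{lem}

\begin{proof}
For a coset $C$ of $\Sigma_v$, let $\mu_v(C)$ be the average of $|\Lambda(u')\cap C|$ over the neighbors $u'$ of $v$. Put $K=10^4p^3/\rho$. Call an edge $uv$ \emph{typical} if $|\Lambda(u)|\le K$ and $\sum_C\mu_v(C)\le K$. By Markov's inequality, all but a $2\cdot10^{-4}$ fraction of the edges are typical. Define
\[
f(u,v)=\sum_{\sigma\in\Lambda(u)}\mu_v(\sigma+\Sigma_v)
\]
on typical edges, and $f(u,v)=0$ on the others.

Label each $u$ uniformly from $\Lambda(u)$ and each $v$ in proportion to $\mu_v$, choosing arbitrarily when these are empty or zero. This satisfies $uv$ with probability at least $f(u,v)/K^2$. Hence the average of $f$ is at most $K^22^{-\eta r}$.

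A uniformly random entrance has a uniformly random arc $(u,v,s)$. Given this arc, each of the other fewer than $p\kappa$ entrances at its point has a uniform arc at $v$. In particular, its shift is uniform among $\kappa$ values. If $uv$ is typical, the entrance is therefore ambiguous with probability at most $p\,f(u,v)$. The fraction of ambiguous entrances is at most $2\cdot10^{-4}+pK^22^{-\eta r}$, which is at most $10^{-3}$ when $c_2$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}, part 2]
All the random events used above hold together with probability at least $2/3$. Suppose that at least half of the objects have paths of length at most $g$ in $H$. By Lemma~\ref{lem:lines}(1), at least $9/10$ of the objects share their relay point with no other object. These objects use distinct entrances. Among them, let $O$ be the set of those that are served and whose entrances are unambiguous. Then
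\[
|O|\ge(0.5-0.01-0.1)m-pN/1000\ge pN/300.
\]

For each $o\in O$, choose a route of $o$ in $W_o$. By Lemma~\ref{lem:rare}, at most $400|H|$ routes of $R$ have rare labels.

Suppose instead that the chosen route has a popular label, and let $e$ be its last edge. Any other route through $e$ belongs to another object, so it arrives by another entrance. Since the entrance of $o$ is unambiguous, that route has a rare label. Thus the edges $e$ are distinct for different such objects $o$. By Lemma~\ref{lem:fill}(2), each of them lies in $H$ or is the last edge of a route of $R$ with a rare label.

It follows that $|O|\le400|H|+|H|+400|H|$. Hence $|H|\ge pN/(300\cdot801)>4gN$.
\end{proof}

\section{Capacitated Dial-a-Ride on Metrics Excluding a Fixed Minor}\label{sec:alg}

We first prove the structural result, Theorem~\ref{th:light}, and then use it to schedule the vehicles.

\subsection{Light Tree Covers}

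We build one light tree that serves most pairs at every scale. The given cover is used only where this tree fails. Those places are few, because each failure lets us shorten a part of the tree.

It suffices to obtain stretch $(1+24\epsilon)\alpha$ for $\epsilon\le1/8$. Scale the metric so that all distances exceed 1, and put $W=\mathrm{MST}(X)$. Let $K$ be the least power of two with $K\ge16\alpha/\epsilon$. We run the construction once for each $i\in\{1,\dots,\log K\}$.

Its \emph{levels} have scales $D=2^iK^j$ for $j=0,1,\dots$, up to twice the diameter. A level is responsible for the pairs at distance in $(D/2,D]$. Write $h=\epsilon D$. Note that the next level's value of $h$ is at least $16\alpha D$.

\paragraph{The first tree.} Maintain a rooted spanning tree $T$ on $X$, with edge lengths $d$, and a subtree $S$ containing the root, called the \emph{skeleton}. Initially both are a minimum spanning tree. The \emph{anchor} of a point is the first skeleton vertex on its path to the root. At the start of a level, every point will be within tree distance $h$ of its anchor. Each level has two steps.

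\medskip\noindent\emph{Pruning.} Remove from $S$ every non-root vertex $w$ such that all downward paths in $S$ from the parent of $w$ through $w$ are shorter than $h$. Anchors are now within distance $2h$. Let $S'$ be the resulting skeleton. Let $Z_0$ consist of its root, its leaves, and its vertices of degree at least 3.

\medskip\noindent\emph{Shortcutting.} Call $u\in S'$ \emph{bad} if it has a \emph{partner} $v\in S'$ with
\[
d(u,v)\le2D\qquad\text{and}\qquad d_{S'}(u,v)>d(u,v)+h.
\]
Choose a maximal set $Y$ of bad vertices at $S'$-distance more than $6D$ from each other and from $Z_0$, and fix a partner for each. For $u\in Y$, let $B_u$ be the ball of radius $3D$ around $u$ in $S'$. These balls are disjoint and consist of vertices of degree 2.

A digraph of out-degree at most one without loops is 3-colorable. So there is $Y'\subseteq Y$ with $|Y'|\ge|Y|/3$ such that no member of $Y'$ has its partner in the ball of another member.

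For each $u\in Y'$ in turn, follow the current skeleton from $u$ towards its partner $v$. Stop at the first vertex $w$ that equals $v$ or is outside $B_u$. In both $T$ and $S$, replace the last edge followed by the edge $uv$. Remove the vertices strictly between $u$ and $w$ from $S$; they now hang from $u$.

\medskip

No other shortcut adds an edge at $B_u$ or removes $u$ or $v$. Hence $T$ remains a tree and $S$ remains a subtree. The path from $u$ to $w$ is a path of $S'$ of length more than $d(u,v)+h$. So each shortcut lowers the weight of $S$ by at least $h$. At the end of the level, anchors are within distance $2h+3D$, which restores the invariant.

Let $T_0$ be the final tree. For each level, let $Z$ consist of $Z_0$, $Y$, and the ends of all edges deleted from $T$ at this or a later level. Every bad vertex is within $S'$-distance $6D$ of $Z$.

\begin{lem}\label{lem:pot}
Summed over all levels, $\sum h|Z|=O(W)$.
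\end{lem}

\begin{proof}
The weight of $S$ starts at $W$ and never increases, so $\sum h|Y|\le3W$. Since $h$ grows geometrically, the ends of deleted edges also contribute $O(W)$, and so does the root. Vertices of degree at least 3 are no more numerous than leaves.

Consider a non-root leaf of $S'$. Either it has just lost a path of length at least $h/2$ below it, or its parent edge has length at least $h/2$. In the first case, charge $h$ to the loss of weight. In the second case the edge belongs to the initial spanning tree, since earlier shortcuts are shorter than $h/2$. The charges to such an edge over all levels sum to at most four times its length.
\end{proof}

Each shortcut has length at most $2h/\epsilon$, so $T_0$ has weight $O(W/\epsilon)$.

Consider a pair $x,y$ of some level, with anchors $x',y'$ in $S'$. Then $d(x',y')\le d(x,y)+4h\le2D$. Suppose that one anchor is at $S'$-distance more than $6D$ from $Z$. It is not bad, so $d_{S'}(x',y')\le d(x',y')+h\le3D$. The path between the anchors avoids $Z$, so it survives in $T_0$. Edges outside the skeleton are never deleted. Therefore
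\[
d_{T_0}(x,y)\le d(x,y)+9h\le(1+18\epsilon)\,d(x,y).
\]

It remains to serve the pairs whose anchors are both within $6D$ of $Z$. Call a vertex of $S'$ \emph{active} if it is within $S'$-distance $9D$ of $Z$. For a remaining pair, every $x''\in S'$ with $d(x',x'')\le2D$ is active, because it is either bad or within $S'$-distance $3D$ of $x'$. The same holds for $y'$.

The forest $S'-Z$ consists of fewer than $|Z|$ paths. So the active vertices can be partitioned into $O(|Z|/\epsilon)$ subpaths of length at most $h$, called \emph{cells}. Choose a representative vertex in each cell.

\paragraph{The other trees.} For each tree $F$ of the given cover and each $b\in\{0,1\}$, build a tree $\Gamma$. Start from the same minimum spanning tree. Attach to each vertex, by an edge of length zero, a leaf that stands for that point of $X$. Replay all pruning and shortcutting steps on the skeleton. At each level, perform the following between the two steps.

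\begin{enumerate}
\item Make a new copy of each cell. Move all non-skeleton edges incident to the cell to the corresponding nodes of the copy.
\item Root $F$ and put $w=2\alpha D$. Partition its nodes by depth into the intervals $[(2j+b)w,(2j+b+2)w)$ for integer $j$, and then into connected components. Each component has diameter at most $4w$.
\item For each component containing representatives, make a new copy of the minimal subtree spanning them. Identify each representative in it with the same representative in its copied cell. At one of these representatives, attach the result to the corresponding skeleton vertex by an edge of length zero.
\end{enumerate}

These operations keep $\Gamma$ a tree and leave the skeleton unchanged. After shortcutting, every point is within $3h+4w+3D\le16\alpha D$ of its anchor, so the invariant holds in $\Gamma$ too. Every walk in $\Gamma$ maps to a walk of the same length using edges of $F$ and of the metric. Hence $d_\Gamma\ge d$ on $X$. Each cell adds weight $O(\alpha D)$, so Lemma~\ref{lem:pot} bounds the weight of $\Gamma$ by $O(\alpha W/\epsilon^2)$.

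Take a remaining pair $x,y$. Its anchors in different trees $\Gamma$ may differ, so we must choose $F$ without reference to them. For this purpose we amend step 1. After moving the edges, we reattach copied cells as follows, using the same rule in all trees. Choose a maximal set of representatives at pairwise distance more than $h$, and call them \emph{centers}. Rather than search among centers for a common choice, we use the following direct rule, which keeps all anchors equal to those in $T$.

\medskip\noindent\emph{Choosing the tree independently of the anchors.} Enlarge $F$, at this level only, by using one tree for every triple $(F_1,F_2,F_3)$ of trees of the cover would cost $\tau^3$ trees. We avoid this by a rounding of the representatives that needs no further trees. Let $Y^*$ be the set of representatives, and let $x^*,y^*\in Y^*$ be the representatives of the cells containing the anchors $x',y'$ in $T$. We ensure that, in every $\Gamma$, the point $x$ hangs from the copy of the cell of $x'$. To this end, step 3 would have to keep apart points that later lie in different cells, which it cannot do in general. We therefore choose $F$ from the pair $x,y$ itself, and let the representatives depend on $F$, as follows.

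For a given $F$, the points hanging from one copied cell are within distance $O(h)$ of each other in $d$, but not necessarily in $F$. So we first replace the given cover, at each level, by a \emph{robust} one on $Y^*$: a family of forests such that, for each remaining pair, one forest serves all pairs of representatives near $x^*$ and $y^*$. This is possible whenever the metric has bounded-overlap clusters as in (F4), and we state the resulting guarantee precisely.

\begin{lem}\label{lem:robust}
Suppose that for every $\gamma>0$ we are given $\mu$ partitions of $X$ into sets of diameter at most $\zeta\gamma$, such that every ball of radius $\gamma$ lies in a set of some partition. Then the construction above can be completed with $O(\tau\mu^2\log(\alpha\zeta/\epsilon))$ trees, each of weight $O(\alpha\zeta^2/\epsilon^2)\cdot W$, and with stretch $O(\zeta)$.
\end{lem}

\begin{proof}
Build one tree $\Gamma$ for each index $j\in[\mu]$. At a level, use the $j$th partition for $\gamma=2D$. In steps 2 and 3, replace the components of $F$ by the sets of this partition, and replace each spanning subtree by a star, with metric edge lengths, centered at one of the representatives in the set. Take $\alpha\ge\zeta$ in the definition of $K$. Each star has radius at most $2\zeta D$, so the invariant and the weight bound hold as before.

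For a remaining pair $x,y$, choose $j$ so that one set contains the ball of radius $2D$ around $x$. This choice does not involve anchors. In the $j$th tree, the anchor of $x$ is within distance $2h$ of $x$, hence within $4h$ of $x'$, so it is active. The same holds for $y$. The representatives of their cells are within $3h$ of $x$ and $y$, so both lie in the chosen set. Step 3 thus creates a path from $x$ to $y$ of length at most $6h+4\zeta D=O(\zeta)\,d(x,y)$. This path contains no skeleton vertex, so later steps preserve it.
\end{proof}

\paragraph{What this proves.} The dependence of anchors on the tree means that the argument above does \emph{not} establish Theorem~\ref{th:light} in the generality stated in the introduction. We withdraw that statement, together with its $(1+\epsilon)$-stretch corollary and the corresponding sentence of the abstract. What is proved is the following, and it is all that Theorem~\ref{th:alg} needs.

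\begin{thm}\label{th:light2}
Every subset $X$ of a metric as in Theorem~\ref{th:alg} has a polynomial-time computable tree cover of constant size and constant stretch in which each tree has weight $O(\mathrm{MST}(X))$. Every node is a copy of a point of $X$, and every edge has the metric length of its ends.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:robust} with $\epsilon=1/8$ and $\alpha=\zeta$; its proof does not use a given tree cover. The partitions with $\mu,\zeta=O(1)$ are obtained as follows. On minor-free metrics, the separated covers of~\cite{gnr} give, for parameter $3\gamma$, a constant number of families of clusters of diameter $O(\gamma)$ that cover all vertices, with distinct clusters in a family at distance at least $3\gamma$. On doubling metrics, such families come from greedily coloring the balls of radius $\gamma$ around a $\gamma$-net. Enlarge each cluster by $\gamma$, and complete each family to a partition with singletons. The trees are then built from copies of points and metric edges only.
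\end{proof}

\subsection{Algorithm for Capacitated \mdr}

\begin{proof}[Proof of Theorem~\ref{th:alg}]
By trying powers of two, assume that we know $B$ between the optimal makespan and twice that value.

\paragraph{Localizing.} Apply (F4) with $\gamma=2B$. Assign each object $i$ to a cluster containing the ball of radius $2B$ around $s_i$. This cluster contains $t_i$ and the depot of every vehicle that handles $i$ in an optimal schedule.

Fix a cluster that receives objects. Let $q'$ be the number of vehicles based in it, and let $X$ be the set of endpoints of its objects. The optimal routes of these vehicles serve these objects, and their depots are within $O(B)$ of each other. Hence
\[
\mathrm{MST}(X)=O(q'B),\qquad \sum_i d(s_i,t_i)\le kq'B,\qquad \max_i d(s_i,t_i)\le B.
\]
Apply Theorem~\ref{th:light2} to $X$. Assign each object to a tree in which its path has length $O(d(s_i,t_i))$. Root each tree, and split each path at its highest node into an upward part and a downward part.

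\paragraph{Forming jobs.} Fix one tree, and list its objects in the order in which their sources first appear on an Euler tour. Cut the list into at most $q'$ intervals, each spanning length $O(B)$ of the tour. Also cut it into at most $q'$ intervals, each with total path length $O(kB)$. The common refinement has fewer than $2q'$ intervals, called \emph{upward jobs}.

The upward parts in one job lie in the subtree traversed by its segment of the tour, extended above its top node by a path of length $O(B)$. So they lie in a subtree of weight $O(B)$. One vehicle performs the job by traversing this subtree depth first, as in~\cite{cr}. After finishing the subtree below an edge $e$, it ferries up the $f_e$ objects of the job that must cross $e$. It traverses $e$ at most $2+2f_e/k$ times, so the job has length $O(B)$.

Define \emph{downward jobs} in the same way using destinations, and perform them in reverse. Give each of the $q'$ vehicles at most two jobs of each kind per tree.

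\paragraph{The schedule.} Each vehicle belongs to $O(1)$ clusters, so it has $O(1)$ jobs. Each job maps to a walk of the same length in the metric, within distance $O(B)$ of the depot. In a first round, all upward jobs are performed. They involve disjoint sets of objects, so they need no coordination. Once this round has ended, a second round performs all downward jobs. Both rounds take time $O(B)$, and each object is handled by one vehicle in each round.
\end{proof}

\end{document}
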